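# Mori Dream Spaces and GIT for Irregular Varieties

Claude

*Autonomous unpublished manuscript*

The theorem of Hu and Keel [HK, 2.9] translates a finiteness property of birational geometry into commutative algebra. Let $X$ be a $\mathbb Q$-factorial projective variety with $\operatorname{Pic}(X)_{\mathbb Q}=N^1(X)$. Its Cox ring is finitely generated exactly when

> $(*)$ the movable cone is the union of the nef cones of finitely many small $\mathbb Q$-factorial modifications, each spanned by finitely many semi-ample classes.

In that case the Mori chambers of $X$ are the GIT chambers of a torus action.

Condition $(*)$ makes sense for any normal projective variety. The hypothesis on the Picard group, however, excludes every smooth complex projective variety with a nonzero holomorphic 1-form. Our purpose is to prove the theorem with no hypothesis on the Picard group, and without $\mathbb Q$-factoriality. The difficulty is that $(*)$ concerns numerical classes, while twisting by a numerically trivial line bundle can destroy both semi-ampleness and finite generation [Lz, 10.3.3].

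For integral Weil divisors $D_1,\dots,D_r$ put
$$R(X;D_1,\dots,D_r)=\bigoplus_{u\in\mathbb N^r}H^0\Big(X,\sum u_iD_i\Big).$$
We call this a *Cox ring* if the classes of the $D_i$ span a cone containing the movable cone, and their algebraically trivial combinations are dense in the Picard variety, in the sense of (2.1).

**Theorem.** *For a normal projective variety $X$ over an algebraically closed field, the following are equivalent.*

1. *$X$ satisfies $(*)$.*
2. *$X$ has a finitely generated Cox ring.*
3. *The movable cone is spanned by finitely many movable divisors, and $R(X;D_1,\dots,D_r)$ is finitely generated for all movable $D_1,\dots,D_r$.*

*When these hold, there is a torus action on an affine variety whose GIT chambers are the preimages of the Mori chambers of the movable cone, and whose quotients give all rational contractions of the small $\mathbb Q$-factorial modifications of $X$.*

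See (2.5) and (2.6), which also give the version for the effective cone. We show further that under $(*)$ the sections of all divisors on $X$ are generated in bounded degree, (2.8).

The changes in the notion of Cox ring are forced. For each $\rho\ge3$ we construct a smooth variety of Picard number $\rho$ satisfying $(*)$ for which the torus must have rank at least $2\rho-2$. So the statement with a basis of $N^1(X)$ is false. Density cannot be omitted, and $(*)$ does not yield a finitely generated ring over the whole effective cone.

The earlier forms of the equivalence known to us keep a hypothesis on the Picard variety. Complete varieties with finitely generated class group are treated in [ADHL, §4.3.3], arbitrary ground fields in [Ok], and the relative case in [Oh].

For irregular varieties the closest work is that of Kaloghiros, Küronya and Lazić [KKL, 1.1]. Over $\mathbb C$ they pass from finite generation to $\mathbb Q$-factorial models. They assume in addition that every divisor numerically equivalent to one in the interior of the cone has a finitely generated section ring. In (2.4) density replaces these infinitely many conditions.

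In the other direction, semi-ampleness of the relevant nef divisors is an axiom for the Mori dream regions of [HK, 2.12]. It is also an axiom for the Morrison–Kawamata dream spaces of [CLLZ], which may be irregular (see also [OYZ]). Our main step, (1.6), deduces it from the numerical chamber decomposition.

Content overview: §1 relates Mori chambers to the Albanese map. §2 contains the main theorems. §3 shows that their formulation is sharp.

## §1 Mori chambers and the Albanese map

**1.0 Notation.** The ground field $k$ is algebraically closed, of any characteristic. $X,Y,W$ denote normal projective varieties of positive dimension. A divisor is a Weil $\mathbb Q$-divisor unless it is called integral.

The stable base locus $\mathbf B(D)$ is the intersection of the supports of all $G\ge0$ with $G\sim_{\mathbb Q}D$, and is $X$ if there are none. We call $D$

- *effective* if $\mathbf B(D)\ne X$;
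- *movable* if $\mathbf B(D)$ has codimension at least two;
- *big* if $D-H$ is effective for some ample $H$.

The contraction of a semi-ample divisor $M$ on $Y$ is the morphism $f:Y\to S$ with $f_*\mathcal O_Y=\mathcal O_S$ and $M\sim_{\mathbb Q}f^*H$, $H$ ample.

We use the negativity lemma [KM, 3.39], which holds in all characteristics: if $p:W\to Y$ is birational, $-G$ is $p$-nef and $p_*G\ge0$, then $G\ge0$.

Let $a:X\dashrightarrow A$ be the universal rational map to an abelian variety. It depends only on $k(X)$. Pullback identifies $\widehat A(k)$ with the group $\operatorname{Cl}^0(X)$ of algebraically trivial Weil divisor classes [La, VI §1], and $\operatorname{Cl}(X)/\operatorname{Cl}^0(X)$ is finitely generated [LN]. Put
$$P=\widehat A(k)\otimes\mathbb Q,\qquad N(X)=\operatorname{Cl}(X)_{\mathbb Q}/P .$$
An element $\alpha\in P$ gives a class $\alpha_Y$ on every $Y$ birational to $X$.

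We write $[D]$ for the class of $D$ in $N(X)$. The closed cones in $N(X)_{\mathbb R}$ spanned by movable and by effective divisors are $\operatorname{Mov}(X)\subset\operatorname{Eff}(X)$. They have interior points, since $D+mH$ is movable for any $D$, any ample $H$, and $m\gg0$.

The link between the Albanese map and $\mathbb Q$-factoriality in the next lemma is known; compare [BGS].

**1.1 Definition-Lemma.** For $\alpha\in P$ let $B_\alpha\subset\widehat A$ be the smallest abelian subvariety with $\alpha\in B_\alpha(k)\otimes\mathbb Q$. Let $b_\alpha$ be the composition of $a$ with the dual map $A\to\widehat B_\alpha$. Then $\alpha_Y$ is the pullback under $b_\alpha$ of an algebraically trivial class on $\widehat B_\alpha$, again written $\alpha$. Fix an ample divisor $\theta$ on $\widehat B_\alpha$, and write $\theta_Y$ for its pullback to $Y$.

1. *If $h:C\to\widehat B_\alpha$ is a morphism from a smooth projective curve and $h^*\alpha\sim_{\mathbb Q}0$, then $h$ is constant.*
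2. *$\alpha_Y$ is $\mathbb Q$-Cartier iff $b_\alpha$ is regular on $Y$.*

*Proof.* In (1), the kernel of $h^*:B_\alpha\to\operatorname{Jac}(C)$ contains a multiple of $\alpha$. So $h^*=0$, by minimality of $B_\alpha$. The dual homomorphism vanishes too, and $h$ is constant.

In (2) one direction is clear. Suppose $\alpha_Y$ is $\mathbb Q$-Cartier, and let $p:W\to Y$ be the normalized graph of $b_\alpha$. The divisor $\alpha_W$ is numerically trivial and $p_*\alpha_W=\alpha_Y$, so $\alpha_W=p^*\alpha_Y$ by negativity. By (1), $b_\alpha$ contracts every curve contracted by $p$. But $W\to Y\times\widehat B_\alpha$ is finite. Thus $p$ is finite, hence an isomorphism. ∎

In particular, let $Y$ be $\mathbb Q$-factorial. Then $\alpha_Y$ is numerically trivial, $\theta_Y$ is nef, and both are compatible with pullback to higher birational models. A numerically trivial Cartier divisor has an algebraically trivial multiple, so $N(Y)=N^1(Y)_{\mathbb Q}$.

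**1.2 Lemma.** *If $[D]$ is interior to $\operatorname{Eff}(X)$, then $D$ is big.*

*Proof.* For a small ample $H$ we can write $D\sim_{\mathbb Q}2H+G+\alpha_X$ with $G\ge0$ and $\alpha\in P$. For $\delta>0$ the divisor $\alpha_X+\delta\theta_X$ is the pullback of an ample class, so it is effective. For small $\delta$, so is $H-\delta\theta_X$. Hence $D-H$ is effective. ∎

The next lemma converts a numerically trivial twist into a change of numerical class.

**1.3 Lemma.** *Let $Y$ be $\mathbb Q$-factorial, $M$ semi-ample on $Y$, and $\alpha\in P$. For some rational $\epsilon>0$,*
$$\mathbf B(M-\epsilon\theta_Y)\subset\mathbf B(M+\alpha_Y).$$

*Proof.* Let $f:Y\to S$ be the contraction of $M$, with $M\sim_{\mathbb Q}f^*H$. Take the Stein factorization
$$Y\xrightarrow{\ f'\ }S'\xrightarrow{\ (\pi,b)\ }S\times\widehat B_\alpha$$
of $(f,b_\alpha)$. Then $\pi_*\mathcal O_{S'}=\mathcal O_S$. Let $Z\subset S'$ be the union of the positive dimensional fibres of $\pi$. It is closed, it is covered by $\pi$-contracted curves, and $\pi$ is an isomorphism over $S\setminus\pi(Z)$.

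No $\pi$-contracted curve is contracted by $b$. By (1.1.1), the class $\pi^*H+b^*\alpha$ is non-torsion of degree zero on the normalization of such a curve. So every section of every multiple of this class vanishes on $Z$. As $f'_*\mathcal O_Y=\mathcal O_{S'}$, this gives
$$f'^{-1}(Z)\subset\mathbf B(M+\alpha_Y).$$

For $m$ large and divisible, $\pi_*\mathcal O_{S'}(-b^*\theta)\otimes\mathcal O_S(mH)$ is globally generated. Then $m\pi^*H-b^*\theta$ has no base point outside $Z$, so $\mathbf B(mM-\theta_Y)\subset f'^{-1}(Z)$. Take $\epsilon=1/m$. ∎

**1.4 Definition-Lemma: Mori chambers.** A *model* of $X$ is a birational map $g:X\dashrightarrow Y$ such that $Y$ is $\mathbb Q$-factorial and $g^{-1}$ contracts no divisor, taken up to isomorphism of $Y$. It is *small* if $g$ contracts no divisor either. For a common resolution $p:W\to X$, $q:W\to Y$, with $W$ normal, put $g^*=p_*q^*$. The *chamber* of $g$ is
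$$\operatorname{Ch}(g)=g^*\operatorname{Nef}(Y)+\sum_E\mathbb R_{\ge0}[E],$$
where $E$ runs over the $g$-exceptional prime divisors.

1. *Let $g,g'$ be models, and let $W$ dominate $X,Y,Y'$ through $p,q,q'$. Suppose $[g^*L+E]=[g'^*L'+E']$, with $L,L'$ nef and $E,E'\ge0$ exceptional for $g,g'$ respectively. Then $q^*L\equiv q'^*L'$ and $E=E'$.*
2. *Each class in $N(X)$ is uniquely the sum of a class in $g^*N(Y)$ and a $g$-exceptional divisor. So $\operatorname{Ch}(g)$ is the product of $\operatorname{Nef}(Y)$ and an orthant, and has interior points.*
3. *The chambers of distinct models have disjoint interiors.*
4. *$\operatorname{Ch}(g)\subset\operatorname{Eff}(X)$. If $g$ is small then $\operatorname{Ch}(g)\subset\operatorname{Mov}(X)$. Otherwise the interior of $\operatorname{Ch}(g)$ misses $\operatorname{Mov}(X)$.*

*Proof.* Since $g^*\alpha_Y=\alpha_X$, the map $g^*$ is defined on $N(Y)$.

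The argument for (1) is that of [HK, 1.7]. After adding to $L'$ a representative of some $\alpha_{Y'}$, we have $g^*L+E=g'^*L'+E'$ as divisors. Put $G=q^*L-q'^*L'$. Then $p_*G=E'-E$, so $q_*G=g_*E'\ge0$, and $-G$ is $q$-nef. Thus $G\ge0$. By symmetry $G=0$.

In (2), existence holds because $D-g^*g_*D$ is exceptional. Uniqueness follows from (1) with $g'=g$.

At a rational point interior to two chambers, $L$ and $L'$ are ample. By (1), $q$ and $q'$ then contract the same curves, so the models agree. This is (3).

The inclusions in (4) are clear. If the interior of $\operatorname{Ch}(g)$ meets $\operatorname{Mov}(X)$, it contains the class $[g^*L+E]$ of a movable divisor, with every exceptional prime divisor occurring in $E$. By (2), any $G\ge0$ in this class satisfies $G=g^*g_*G+E\ge E$. Hence $E=0$ and $g$ is small. ∎

**1.5 Definition.** $X$ is a *dream space* if $\operatorname{Mov}(X)$ is the union of the chambers of finitely many models $X\dashrightarrow Y$, with each $\operatorname{Nef}(Y)$ spanned by finitely many semi-ample classes. It is a *strong dream space* if the same holds for $\operatorname{Eff}(X)$.

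By (1.4.4), being a dream space is condition $(*)$, and a strong dream space is a dream space. By (1.4.3), every chamber contained in the cone occurs in the union.

For $\mathbb Q$-factorial $X$ the first notion is [HK, 1.10] with the condition $\operatorname{Pic}(X)_{\mathbb Q}=N^1(X)$ deleted. Under that condition the two notions agree, by [HK, 1.11]. In general they differ, see (3.4).

We treat the two cases together. From now on $K$ denotes either $\operatorname{Mov}(X)$ or $\operatorname{Eff}(X)$. A divisor is *admissible* if it is movable in the first case, and effective in the second. The word "(strong)" is to be read only in the second case.

**1.6 Proposition.** *Let $X$ be a (strong) dream space and $g:X\dashrightarrow Y$ a model with $\operatorname{Ch}(g)\subset K$. If $D$ is admissible and $[D]\in\operatorname{Ch}(g)$, then $g_*D$ is semi-ample.*

*Proof.* By (1.4.2), $g_*D$ is nef and $D=g^*g_*D+E$ with $E\ge0$ exceptional. In the movable case $g$ is small and $E=0$. Since $\operatorname{Nef}(Y)$ is spanned by semi-ample classes,
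$$g_*D\sim_{\mathbb Q}M+\alpha_Y$$
for some semi-ample $M$ and some $\alpha\in P$.

The divisor $g_*D$ is admissible on $Y$. By (1.3), so is $M-\epsilon\theta_Y$ for some $\epsilon>0$. Hence $g^*(M-\epsilon\theta_Y)+E$ is admissible on $X$, and its class lies in the chamber of some model $g'$. Write this class as $[g'^*L'+E']$, with $L'$ nef and $E'\ge0$ exceptional. Adding $\epsilon\theta_X$ gives
$$[g^*M+E]=[g'^*(L'+\epsilon\theta_{Y'})+E'].$$
As $\theta_{Y'}$ is nef, (1.4.1) yields $q^*M\equiv q'^*L'+\epsilon\theta_W$. Thus $M-\epsilon\theta_Y$ is nef.

Let $f:Y\to S$ be the contraction of $M$. Every $f$-contracted curve now has degree zero on $\theta_Y$, so $b_\alpha$ factors through $f$. Therefore $M+\alpha_Y$ is the pullback of an ample class plus a numerically trivial class on $S$. Such a sum is ample. ∎

## §2 Cox rings and GIT

**2.0 Notation.** Given integral divisors $D_1,\dots,D_r$, put $D(u)=\sum u_iD_i$, and let $\psi:\mathbb R^r\to N(X)_{\mathbb R}$ be the map $u\mapsto[D(u)]$. We view
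$$R=R(X;D_1,\dots,D_r)=\bigoplus_{u\in\mathbb N^r}R_u$$
as a subring of $k(X)[t_1,\dots,t_r]$.

Let $C\subset\mathbb R^r_{\ge0}$ be the cone spanned by the $u$ with $R_u\ne0$. Its rational points are the $u\ge0$ with $D(u)$ effective. If $R$ is finitely generated, $C$ is rational polyhedral.

**2.1 Definition.** Let $\Lambda\subset\operatorname{Cl}(X)_{\mathbb Q}$ be the span of the $D_i$. The $D_i$ are *dense* if

- $\Lambda$ maps onto $N(X)$, and
- every abelian subvariety $B\subset\widehat A$ with $\Lambda\cap P\subset B(k)\otimes\mathbb Q$ has $B(k)\otimes\mathbb Q=P$.

We call $R$ a *(strong) Cox ring* if the $D_i$ are dense and $\psi(\mathbb R^r_{\ge0})\supset K$.

When $P=0$ the second density condition is empty, and the rings of [HK, 2.6] are strong Cox rings.

We need the following standard form of Zariski's lemma; compare [HK, 2.8].

**2.2 Lemma.** *Let $A_1,\dots,A_d$ be Cartier divisors on $W$, with $\mathcal O(A_j)$ generated by a subspace $U_j\subset H^0(W,A_j)$. Put $S=\operatorname{Sym}(\bigoplus U_j)$. For any affine variety $U$, any coherent sheaf $\mathcal F$ on $W\times U$, and any $i$, the module*
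$$\bigoplus_{n\in\mathbb N^d}H^i\Big(W\times U,\mathcal F\big(\textstyle\sum n_jA_j\big)\Big)$$
*is finite over $\mathcal O(U)\otimes S$. In particular $R(W;A_1,\dots,A_d)$ is finitely generated.*

*Proof.* The relative spectrum of $\bigoplus_n\mathcal O_W(\sum n_jA_j)$ is closed in $W\times\operatorname{Spec}S$, so it is proper over $\operatorname{Spec}S$. Take the product with $U$, pull back $\mathcal F$, and use coherence of higher direct images. ∎

**2.3 Lemma.** *Suppose $R$ is finitely generated and $\psi(\mathbb R^r_{\ge0})\supset K$. Then $D(u)$ is big for some $u\in\mathbb N^r$, and every rational class in $K$ is $\psi(u)$ for a rational $u\in C$.*

*Proof.* A rational interior point of $K$ has a rational preimage $u\ge0$, and $D(u)$ is big by (1.2). So the rational polyhedral cone $\psi(C)$ contains a dense subset of $K$, hence all of it. ∎

**2.4 Proposition.** *Suppose that the $D_i$ are dense, $R$ is finitely generated, and $D(u)$ is big for some $u\in\mathbb N^r$. Then $C$ is a finite union of rational polyhedral cones $\tau$, each with a model $g=g_\tau$ such that for all rational $u\in\tau$*
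$$g_*D(u)\text{ is semi-ample}\qquad\text{and}\qquad D(u)-g^*g_*D(u)\ge0 .$$

*Proof.* Bigness is an open condition, so $C$ has dimension $r$. A big divisor plus an effective divisor is big, so $D(u)$ is big for every rational $u$ interior to $C$.

Let $s_1,\dots,s_N$ be nonzero homogeneous generators of $R$, with degrees $u_j\ne0$ and zero divisors $Z_j\sim D(u_j)$. Cut $C$ by all hyperplanes spanned by subsets of the $u_j$, and let $\tau$ be one of the resulting closed $r$-dimensional cones.

Let $\mathcal I$ be the collection of sets $I$ such that $(u_j)_{j\in I}$ is a basis of $\mathbb Q^r$ spanning a cone that contains $\tau$. Fix an integral $v$ interior to $\tau$, and put
$$Y=\operatorname{Proj}\bigoplus_m R_{mv}.$$
This variety is projective. Since $D(v)$ is big, the natural map $g:X\dashrightarrow Y$ is birational.

*An affine cover of $Y$.* For $I\in\mathcal I$ choose a monomial $\mu_I=\prod_{j\in I}s_j^{c_j}$, with all $c_j>0$, whose degree is a multiple of $v$. Let $Y_I\subset Y$ be the affine open set where $\mu_I\ne0$.

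Consider any monomial in the $s_j$ whose degree is a positive multiple of $v$. By Carathéodory's theorem, $v$ lies in the cone spanned by some linearly independent degrees of its factors. Since $v$ lies on none of the hyperplanes, these degrees form a basis, indexed by some $I\in\mathcal I$. So a power of the monomial is divisible by $\mu_I$. Hence the $Y_I$ cover $Y$.

Put $X_I=X\setminus\bigcup_{j\in I}\operatorname{Supp}Z_j$. The functions on $Y_I$ are the rational functions on $X$ with poles only along the zero divisor of $\mu_I$. That is,
$$\mathcal O(Y_I)=\mathcal O(X_I).$$
So $Y_I$ is normal, and its coordinate ring is the intersection of the valuation rings of the prime divisors of $X_I$. The localization of a Krull domain at a height one prime belongs to every defining family of discrete valuation rings [Ma, Theorem 12.3]. Thus each prime divisor of $Y_I$ is the transform of a prime divisor of $X_I$. It follows that $g^{-1}$ contracts no divisor, and that
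$$g_*Z_j\text{ misses }Y_I\quad\text{for }j\in I.\tag{2.4.1}$$

*$Y$ is $\mathbb Q$-factorial.* Each $I$ indexes a basis, so by (2.4.1) all the $g_*D_i$ are $\mathbb Q$-Cartier. By (1.1.2), $b_\alpha$ is then regular on $Y$ for every $\alpha\in\Lambda\cap P$. So $\beta_Y$ is $\mathbb Q$-Cartier for every $\beta\in B_\alpha(k)\otimes\mathbb Q$. By density these subspaces span $P$. Finally $\operatorname{Cl}(X)_{\mathbb Q}=\Lambda+P$ maps onto $\operatorname{Cl}(Y)_{\mathbb Q}$, so $Y$ is $\mathbb Q$-factorial.

*The two properties.* Let $u\in\tau$ be rational. For each $I\in\mathcal I$, the divisor $D(u)$ is $\mathbb Q$-linearly equivalent to a nonnegative combination $G_I$ of the $Z_j$ with $j\in I$. By (2.4.1), $g_*G_I$ misses $Y_I$, so $g_*D(u)$ is semi-ample.

Given a prime divisor $E\subset X$, choose $I$ so that $Y_I$ meets the centre of $E$ on $Y$. Then $E$ does not occur in $g^*g_*G_I$. So its coefficient in $D(u)-g^*g_*D(u)=G_I-g^*g_*G_I$ is nonnegative. ∎

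**2.5 Theorem.** *For a normal projective variety $X$ the following are equivalent.*

1. *$X$ is a (strong) dream space.*
2. *$X$ has a finitely generated (strong) Cox ring.*
3. *$K$ is spanned by the classes of finitely many admissible divisors, and $R(X;D_1,\dots,D_r)$ is finitely generated for all admissible integral $D_1,\dots,D_r$.*

*Proof.* **(1) ⇒ (3).** The statement about $K$ follows from the definition. For finite generation, (1.6) lets us argue chamber by chamber as in [HK].

For each model $g:X\dashrightarrow Y$ with $\operatorname{Ch}(g)\subset K$, put
$$\sigma_g=\mathbb R^r_{\ge0}\cap\psi^{-1}(\operatorname{Ch}(g)).$$
These finitely many rational polyhedral cones cover the orthant. So it suffices to show that each $R_g=\bigoplus_{u\in\sigma_g\cap\mathbb Z^r}R_u$ is finitely generated.

Choose integral vectors $w_1,\dots,w_d$ spanning $\sigma_g$. The $D(w_j)$ are admissible. By (1.6), after passing to multiples, each $A_j=g_*D(w_j)$ is Cartier and base point free. Since $D(w_j)-g^*A_j\ge0$ is exceptional,
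$$H^0\Big(X,\sum n_jD(w_j)\Big)=H^0\Big(Y,\sum n_jA_j\Big)\qquad\text{for all }n\in\mathbb N^d.\tag{2.5.4}$$
By (2.2), the subring $R'\subset R_g$ with degrees in $\sum\mathbb Nw_j$ is finitely generated. Every homogeneous element of $R_g$ has a power in $R'$, and $R_g$ lies in a finitely generated field. By finiteness of integral closure, $R_g$ is finite over $R'$.

**(3) ⇒ (2).** Start with admissible integral divisors spanning $K$. Choose finitely many $\alpha\in P$ so that the sum of the $B_\alpha$ is as large as possible. For each of them, adjoin integral multiples of the movable divisors $\theta_X$ and $\theta_X+\alpha_X$. The resulting collection is dense, and its ring is finitely generated by (3).

**(2) ⇒ (1).** By (2.3) and (2.4), $K$ is covered by finitely many cones $\psi(\tau)\subset\operatorname{Ch}(g_\tau)$. Consider those $g_\tau$ whose chamber has interior meeting $K$. By (1.4.4) these chambers lie in $K$. They cover a dense subset of $K$, hence all of it.

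Let $g:X\dashrightarrow Y$ be one of these models. By (1.4.3), the interior of $\operatorname{Ch}(g)$ is covered by the $\psi(\tau)$ with $g_\tau=g$. So $\operatorname{Ch}(g)$ is their union. Thus $\operatorname{Nef}(Y)=g_*\operatorname{Ch}(g)$ is spanned by the divisors $g_*D(u)$, as $u$ runs over the generators of these $\tau$. They are semi-ample by (2.4). ∎

The grading of $R$ is an action of $T=\mathbb G_m^r$ on $V=\operatorname{Spec}R$. A rational character $u$ has a semi-stable locus $V^{ss}(u)$ and a quotient $Q_u=\operatorname{Proj}\bigoplus_mR_{mu}$, the sum being over those $m$ with $mu$ integral. Two characters are equivalent if they have the same semi-stable locus. A *GIT chamber* is the closure of the nonempty interior of an equivalence class in $C$.

**2.6 Theorem.** *Let $X$ be a (strong) dream space. Let $D_1,\dots,D_r$ be any admissible integral divisors whose classes span the cone $K$. Then $V$ is an affine variety, and the following hold.*

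1. *The GIT chambers are exactly the cones $\sigma_g$, for the models $g$ with $\operatorname{Ch}(g)\subset K$.*
2. *For $u$ interior to $\sigma_g$, the torus acts on $V^{ss}(u)$ with finite stabilizers, and the geometric quotient is the target $Y$ of $g$.*
3. *For every admissible integral $D$, the map $X\dashrightarrow\operatorname{Proj}R(X;D)$ is $X\dashrightarrow Q_u$ for some $u$. In particular every rational contraction of a small model of $X$ is induced by GIT.*

*Proof.* $R$ is finitely generated by (2.5), and $C$ is the whole orthant. The map $\psi$ is open and takes the interior of the orthant onto the interior of $K$. So each $\sigma_g$ has dimension $r$, and its interior maps into the interior of $\operatorname{Ch}(g)$.

Keep the notation of (2.5.4), and let $u$ be a rational interior point of $\sigma_g$. Then $g_*D(u)$ is ample, so $Q_u=Y$. We claim that
$$V^{ss}(u)=\bigcap_jV^{ss}(w_j).$$
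Write $mu=\sum n_jw_j$ with positive integers $m$ and $n_j$. The inclusion $\supset$ follows by multiplying sections.

For the other inclusion, the products $\prod s_j^{n_j}$ with $s_j\in R_{w_j}$ span a base point free subsystem of $|\sum n_jA_j|$. By (2.2), $R_{nmu}$ lies in the ideal they generate for $n\gg0$. So at any point of $V^{ss}(u)$ one of these products is nonzero. This proves the claim.

Thus $V^{ss}(u)$ is constant on the interior of $\sigma_g$. Different models give different semi-stable loci, since the locus determines the quotient together with its birational map from $X$. The $\sigma_g$ cover the orthant, so (1) follows.

The stabilizer of a point of $V^{ss}(u)$ is killed by a multiple of each $w_j$, and the $w_j$ span $\mathbb Q^r$. So the stabilizers are finite and the quotient is geometric. This is (2).

For (3), choose a rational $u\ge0$ with $\psi(u)=[D]$, and a chamber $\operatorname{Ch}(g)\subset K$ containing this class. By (1.6), $g_*D$ and $g_*D(u)$ are both semi-ample. They are numerically equivalent, so they have the same contraction. As in (2.5.4), its composition with $g$ is the map defined by $D$, and also the map defined by $D(u)$. Finally, a rational contraction is the map defined by the pullback of an ample divisor [HK, 1.6], and this pullback is movable. ∎

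In contrast with [HK], we do not assert that the unstable locus has codimension two. That property comes from grading the ring by a group, which (3.2.3) shows is impossible in general.

Okawa's theorem on images [Ok, 1.1] now extends to irregular varieties.

**2.7 Corollary.** *Let $f:X\to Y$ be surjective, with $X$ a strong dream space and $Y$ $\mathbb Q$-factorial. Then $Y$ is a strong dream space.*

*Proof.* We check (2.5.3). Let $H$ be ample on $X$ and $e=\dim X-\dim Y$. If $f^*v=[G]$ with $G\ge0$, then $f_*(G\cdot H^e)$ is effective, and its class is a positive multiple of $v$. So the classes of effective divisors on $Y$ are exactly the rational points of the rational polyhedral cone $(f^*)^{-1}\operatorname{Eff}(X)$.

For effective Cartier divisors $D_i$ on $Y$, the ring $R(X;f^*D_1,\dots,f^*D_r)$ is finitely generated. It equals the corresponding ring on the Stein factorization of $f$. Finite generation of such rings descends along finite surjections of normal varieties [Ok, 3.1]. It is also unaffected by replacing the $D_i$ with multiples, which covers the case of Weil divisors. ∎

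When $\operatorname{Cl}^0(X)\ne0$, finitely many sections cannot generate the sections of all divisors. What remains true is generation in bounded degree. We measure the degree of a divisor with a fixed very ample class on $X$.

**2.8 Theorem.** *Let $X$ be a dream space. There is a number $d_0$ such that, for every integral divisor $D$, the space $H^0(X,D)$ is spanned by sections whose zero divisors have only components of degree at most $d_0$.*

*Proof.* By induction on the degree, it suffices to prove the following: if $D$ is a prime divisor of large degree, then $H^0(X,D)$ is spanned by products of two sections of positive degree.

*Only finitely many prime divisors have class outside $\operatorname{Mov}(X)$.* Let $\ell\ge0$ define a facet of $\operatorname{Mov}(X)$. This facet contains a facet of $\operatorname{Nef}(Y)$ for some small model $Y$. Take a semi-ample $M$ in the relative interior of the latter, with contraction $f$. The class of every $f$-contracted curve is a positive multiple of $\ell$.

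If these curves covered only a set of codimension at least two, $f$ would be an isomorphism in codimension one. Then $G+mM$ would be movable for every $G$ and $m\gg0$, and $[M]$ would be interior to $\operatorname{Mov}(X)$. So the contracted curves cover some prime divisor $E$. Any other prime divisor fails to contain one of these curves, and hence satisfies $\ell\ge0$. There are finitely many facets, so the assertion follows.

*Reduction to a bounded family.* We may now assume $[D]\in\operatorname{Nef}(Y)$ for a fixed small model $Y$, and work on $Y$. Let $A_1,\dots,A_d$ be nontrivial base point free Cartier divisors spanning $\operatorname{Nef}(Y)$. Write $[D]$ as a nonnegative combination of them and take integer parts. Since $\operatorname{Cl}(Y)/\operatorname{Cl}^0(Y)$ is finitely generated,
$$D\sim D_0+\beta_Y+\sum n_jA_j ,$$
where $n\in\mathbb N^d$, $\beta\in\widehat A(k)$, and $D_0$ belongs to a finite list. Fix $D_0$.

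Let $p:W\to Y$ be the normalized graph of $a$. By negativity $p^*\beta_Y=\beta_W$. So $H^0(Y,D)$ is the piece of degree $n$ in
$$\Gamma_\beta=\bigoplus_{n\in\mathbb N^d}H^0\Big(W,\lfloor p^*D_0\rfloor+\beta_W+\sum n_jp^*A_j\Big),$$
which is a module over $S=\operatorname{Sym}(\bigoplus H^0(Y,A_j))$.

*The $\Gamma_\beta$ are generated in degrees bounded independently of $\beta$.* On $W\times\widehat A$ let $\mathcal F$ be the tensor product of the pullbacks of $\mathcal O_W(\lfloor p^*D_0\rfloor)$ and of the Poincaré bundle. It is flat over $\widehat A$.

Let $U\subset\widehat A$ be an irreducible locally closed affine subvariety. By (2.2) and generic freeness, after shrinking $U$ the modules
$$H^i\Big(W\times U,\mathcal F\big(\textstyle\sum n_jp^*A_j\big)\Big)$$
are flat over $\mathcal O(U)$ for all $i$ and $n$ simultaneously. Cohomology then commutes with base change. So the $\Gamma_\beta$ with $\beta\in U$ are the fibres of one finite graded $\mathcal O(U)\otimes S$-module. Noetherian induction on $\widehat A$ gives the bound.

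If $D$ has large degree then $\sum n_j$ is large. Hence $H^0(Y,D)=\sum_jH^0(Y,A_j)\cdot H^0(Y,D-A_j)$, as required. ∎

**2.9 Remark.** If $\operatorname{Cl}^0(X)=0$, the conclusion of (2.8) is finite generation of the usual Cox ring. In general it does not characterize dream spaces.

For example, let $X=\mathbb P(\mathcal O\oplus\alpha)$ over a complex elliptic curve, with $\alpha$ non-torsion of degree zero. Every complete linear system is spanned by sums of fibres and the two disjoint sections. The class of these sections is nef, so it lies in $\operatorname{Mov}(X)$. But every line bundle on its ray has $h^0\le1$, so the ray contains no nonzero semi-ample class.

## §3 Connections with the Néron–Severi torus

In this section $k=\mathbb C$.

The torus of [HK] has rank $\rho=\dim N^1(X)$. Descent of characters gives a linear section of $\operatorname{Pic}(X)_{\mathbb Q}\to N^1(X)$, and characters with semi-stable points descend to effective divisors. The smallest torus provided by (2.6) has one factor for each extremal ray of the cone. One would like to do better.

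**3.1 Question.** For a smooth dream space, is there a linear section $N^1(X)\to\operatorname{Pic}(X)_{\mathbb Q}$ that takes every rational class of $\operatorname{Mov}(X)$ to an effective divisor?

For $\rho\le2$ the cone is simplicial, so the answer is yes, and (2.6) applies with $r=\rho$. For every larger $\rho$ the answer is no, and the number of extremal rays can be the least possible rank. The construction uses the covering involutions of hypersurfaces of degree two in a $\mathbb P^1$ factor, as in [Ot].

**3.2 Theorem.** *For each $\rho\ge3$ there is a smooth projective variety $X$ of dimension $\rho$ and Picard number $\rho$ with the following properties.*

1. *$X$ is a strong dream space, all its models have target isomorphic to $X$, and $\operatorname{Mov}(X)=\operatorname{Eff}(X)$ has $2\rho-2$ extremal rays.*
2. *A subspace of $\operatorname{Pic}(X)_{\mathbb Q}$ containing a nonzero effective divisor over each extremal ray has dimension at least $2\rho-2$.*
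3. *If $R(X;D_1,\dots,D_r)$ is finitely generated and the $[D_i]$ span a cone containing $\operatorname{Mov}(X)$, then $r\ge2\rho-2$. For no finitely generated group $\Gamma$ of integral divisors spanning $N(X)$ is $\bigoplus_{D\in\Gamma}H^0(X,D)$ finitely generated.*

*Proof.* Put $m=\rho-1$. Let $Z$ be an abelian variety of dimension $m+1$ and Picard number one. Choose very ample $L_1,\dots,L_m$ on $Z$ that lie in one numerical class $\ell$ and are linearly independent in $\operatorname{Pic}(Z)_{\mathbb Q}$.

On $Z\times(\mathbb P^1)^m$ let $H_i$ be the hyperplane class of the $i$-th line. Define $X$ by the equations
$$q_i=a_ix_i^2+b_ix_iy_i+c_iy_i^2=0,\qquad i=1,\dots,m,$$
with $a_i,b_i,c_i\in H^0(Z,L_i)$ general. By Bertini's theorem $X$ is smooth of dimension $m+1$.

*The Picard group.* The complement $U$ of $X$ is the union of the sets $U_i=\{q_i\ne0\}$. An intersection of $s$ of them is the product of $(\mathbb P^1)^{m-s}$ with a smooth affine variety of dimension $m+1+s$. So it has no cohomology above degree $3m+1-s$. By Mayer–Vietoris, $U$ has none above degree $3m$.

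By Poincaré duality, $H^j_c(U,\mathbb Q)=0$ for $j\le m+1$, and in particular for $j\le3$. Restriction to $X$ is therefore an isomorphism on rational cohomology in degrees at most two. So $X$ is connected, and
$$\operatorname{Pic}(X)_{\mathbb Q}=\operatorname{Pic}(Z)_{\mathbb Q}\oplus\bigoplus_i\mathbb QH_i .$$

*The involutions.* Forgetting the $i$-th line maps $X$ onto the variety defined by the other equations. This map is a double cover outside the locus $a_i=b_i=c_i=0$. That locus is nonempty of codimension three, and the fibres over it are lines. So the covering involution $\iota_i$ is an isomorphism in codimension one.

The involution $\iota_i$ fixes $\operatorname{Pic}(Z)$ and the $H_j$ with $j\ne i$. The divisor $\{y_i=0\}$ and its image under $\iota_i$ add up to $\{a_i=0\}$, so
$$\iota_i^*H_i=L_i-H_i .$$

*The cones.* Write a numerical class as $t\ell/2+\sum s_i(H_i-\ell/2)$. Then $\iota_i$ changes the sign of $s_i$. The base point free classes $\ell,H_1,\dots,H_m$ span the cone
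$$\Sigma=\Big\{s_i\ge0\text{ for all }i,\ \ t\ge\sum s_i\Big\}.$$
The class has degree $s_i$ on the lines found above. On a general fibre $e$ of $X\to(\mathbb P^1)^m$, which is a curve, its degree is a positive multiple of $t-\sum s_i$. Hence $\operatorname{Nef}(X)=\Sigma$.

The curves $e$ sweep out $X$, so effective classes satisfy $t\ge\sum s_i$. Applying the involutions, they satisfy $t\ge\sum|s_i|$. The cone defined by this inequality is the union of the translates of $\Sigma$ under products of the $\iota_i$. Its extremal rays are spanned by the classes of $H_i$ and $L_i-H_i$. This proves (1).

*The lifts of the rays.* Let $G\ge0$ be numerically equivalent to $H_i$. Then $G\sim_{\mathbb Q}H_i+\alpha$ with $\alpha\in\operatorname{Pic}^0(Z)_{\mathbb Q}$. Since $G\cdot e=0$, the divisor $G$ misses a general $e$. So $\alpha$ is torsion on $e$, which embeds in $Z$.

By (1.1.1) applied to $Z$, the quotient $Z\to\widehat B_\alpha$ contracts a curve. As $Z$ is simple, $\alpha=0$. Thus $H_i$ is the only effective lift of its numerical class, and by symmetry the same holds for $L_i-H_i$. These $2m$ divisors are linearly independent, which gives (2).

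The first statement of (3) follows from (2) and (2.3). For the second, suppose the ring is finitely generated. Then the effective divisors in $\Gamma_{\mathbb Q}$ form a rational polyhedral cone. As in (2.3), this cone contains a lift of each extremal ray, so $\Gamma_{\mathbb Q}$ contains a representative of $L_1-L_2$. This element is a limit of ample elements of $\Gamma_{\mathbb Q}$ but is not effective, a contradiction. ∎

The remaining two features of Definition 2.1 are also needed. Let $\mathsf E$ be an elliptic curve, $p,q\in\mathsf E$ points such that $\alpha=p-q$ is non-torsion.

**3.3 Example: density cannot be omitted.** Compare [KKL, §4]. Let $X=\mathbb P(\mathcal O\oplus\mathcal O(p)^{\oplus2})$ over $\mathsf E$, with tautological class $\xi$, and let $F$ be the fibre over $p$.

The classes of $\xi-F$ and $F$ span $\operatorname{Eff}(X)$. The ring $R(X;\xi-F,F)$ is a polynomial ring in three variables over $R(\mathsf E;p)$, so it is finitely generated.

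The base locus of $\xi-F$ is the section $C_0$ given by the quotient $\mathcal O$. So $\xi+\alpha=(\xi-F)+(F+\alpha)$ is movable. It is nef, but it restricts to $\alpha$ on $C_0$, so it is not semi-ample. By (1.6), $X$ is not a dream space.

**3.4 Example: the movable cone cannot be replaced by the effective cone.** Let $X$ be the blowup of $\mathsf E\times\mathbb P^1$ at $(p,0)$ and $(q,0)$. Let $C_0,C_\infty$ be the strict transforms of $\mathsf E\times\{0\}$ and $\mathsf E\times\{\infty\}$. Write the two reducible fibres as $f_p=E_p+F_p$ and $f_q=E_q+F_q$, with $E_p,E_q$ exceptional.

The cone dual to the five curves $C_0,E_p,F_p,E_q,F_q$ is spanned by $f_p$ and the four divisors
$$C_\infty+\delta F_p+\delta'F_q\ \sim\ C_0+(1-\delta)E_p+(1-\delta')E_q+\delta f_p+\delta'f_q,\qquad\delta,\delta'\in\{0,1\}.$$
The divisors $C_\infty,f_p,f_q$ are semi-ample, and the remaining terms on the two sides have disjoint supports. So these four divisors are semi-ample. Hence the dual cone equals $\operatorname{Nef}(X)=\operatorname{Mov}(X)$, and $X$ is a dream space.

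The divisor $C_\infty+F_p+\alpha$ is nef and big, and restricts to $\alpha$ on $C_0$. By (1.6), $X$ is not a strong dream space.

In fact no ring $R(X;D_1,\dots,D_r)$ with $\psi(\mathbb R^r_{\ge0})\supset\operatorname{Eff}(X)$ is finitely generated, whether or not density is assumed. Each of $E_p,F_p,E_q,F_q$ is the only nonnegative divisor in its numerical class. By (2.3), finite generation would put all four in $\Lambda$, and with them $f_p-f_q=\alpha$. The $D_i$ would then be dense, contradicting (2.5).

We have not been able to decide whether the least rank of a torus as in (2.6) is bounded in terms of $\rho$ alone.

## References

[ADHL] I. Arzhantsev, U. Derenthal, J. Hausen and A. Laface, *Cox Rings*, Cambridge Univ. Press, 2015.

[BGS] S. Boissière, O. Gabber and O. Serman, *Sur le produit de variétés localement factorielles ou $\mathbb Q$-factorielles*, arXiv:1104.1861.

[CLLZ] S. R. Choi, X. Li, Z. Li and C. Zhou, *On the Morrison–Kawamata dream space and its applications*, arXiv:2512.01516.

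[HK] Y. Hu and S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. **48** (2000), 331–348.

[KKL] A.-S. Kaloghiros, A. Küronya and V. Lazić, *Finite generation and geography of models*, arXiv:1202.1164.

[KM] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press, 1998.

[La] S. Lang, *Abelian Varieties*, Interscience, 1959.

[LN] S. Lang and A. Néron, *Rational points of abelian varieties over function fields*, Amer. J. Math. **81** (1959), 95–118.

[Lz] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge Univ. Press, 1986.

[Oh] R. Ohta, *On the relative version of Mori dream spaces*, arXiv:2012.10894.

[Ok] S. Okawa, *On images of Mori dream spaces*, Math. Ann. **364** (2016), arXiv:1104.1326.

[Ot] J. C. Ottem, *Birational geometry of hypersurfaces in products of projective spaces*, Math. Z. **280** (2015), 135–148.

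[OYZ] T. Oda, J. I. Yáñez and J. P. Zúñiga, *Computing Cox rings via the cone conjecture*, arXiv:2607.13032.
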